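# The optimal stability exponent in the functional Minkowski problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falah and Rotem solved the Minkowski problem for log-concave functions and showed that the solution depends continuously on the data. We prove that this dependence is Hölder continuous in $L^1$ with exponent $2/3$, with no regularity or support assumptions. The exponent is optimal in every dimension $n\ge3$. For moment measures, we improve the known exponent $1/2$ and find the optimal exponent for each Wasserstein distance $W_p$, $p\ne2$. For convex bodies, we show that $2/3$ is the optimal exponent for the symmetric difference in every dimension $n\geq 4$.

## 1. Introduction

Let $\mathrm{LC}_n$ be the set of upper semicontinuous log-concave functions $f=e^{-\phi}$ on $\mathbb R^n$ with $0<\int f<\infty$. Such a function has two surface area measures. One is the moment measure $\mu_f=(\nabla\phi)_\#(f\,dx)$. The other, $\nu_f$, is the image of $f\,\mathcal H^{n-1}|_{\partial\operatorname{supp}f}$ under the Gauss map.

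Following [FR], we combine them. Put $N=n+1$, write points of $\mathbb R^N$ as $z=(x,t)$ and directions as $u=(u',-\tau)$, and let $\mathbb S_-=\{|u|=1,\ \tau\ge0\}$. Functions on $\mathbb S_-$ are always extended $1$-homogeneously. If $|\zeta|\le a$ and $\zeta$ is $a$-Lipschitz, its extension is $3a$-Lipschitz.

Let $E_f$ be the epigraph of $\phi$, and let $S_f$ be the image of $e^{-t}\mathcal H^n|_{\partial E_f}$ under the Gauss map. By [FR, Proposition 4.4],
$$\int\zeta\,dS_f=\int\zeta(y,-1)\,d\mu_f(y)+\int\zeta(\theta,0)\,d\nu_f(\theta).\tag{1}$$
For a finite measure $S$ on $\mathbb S_-$ put
$$V(S)=\int\tau\,dS,\qquad \Theta(S)=\min_{|\theta|=1}\int|\langle u',\theta\rangle|\,dS .$$
Thus $V(S_f)=\int f$. Call $S$ *admissible* if $\int u'\,dS=0$, $V(S)>0$ and $\Theta(S)>0$. We use the distances
$$\rho(f,g)=\inf_{v\in\mathbb R^n}\|f-g(\cdot+v)\|_{L^1},\qquad d(S,S')=\sup_{|\zeta|\le1,\ \operatorname{Lip}\zeta\le1}\int_{\mathbb S_-}\zeta\,d(S-S').$$
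The metric $d$ induces weak convergence on $\mathbb S_-$, which is the "cosmic convergence" of [FR]. Both $V$ and $\Theta$ are $1$-Lipschitz for $d$.

### Known results

**Theorem FR** ([FR, Theorems 1.5, 1.9, 1.10]).

1. *$S=S_f$ for some $f\in\mathrm{LC}_n$ if and only if $S$ is admissible. The function $f$ is unique up to translation.*
2. *If $f_j,f\in \mathrm{LC}_n$ and $E_{f_j}\to E_f$ in the Painlevé–Kuratowski sense, then $S_{f_j}\to S_f$ weakly.*
3. *If $S_{f_j}\to S_f$ weakly, then $E_{f_j}\to E_f$ after translating the $f_j$.*

The case $\nu=0$ of part 1 is due to Cordero-Erausquin and Klartag [CK], and the general uniqueness to Rotem [R]. In part 3 we also get $\rho(f_j,f)\to0$, because the translated functions converge almost everywhere and have a common exponential majorant [CLM].

Theorem FR gives no rate. Rates are known in two special cases.

* **Moment measures ($\nu=0$).** For probability densities, Bonnet and Rubinstein [BR, Theorem 1.3] proved $\rho\le C\,[W_1\log(1+1/W_1)]^{1/2}$. Here $W_1=W_1(\mu_f,\mu_g)$, and $C$ depends on $n$, $\Theta(S_f)$ and the first moment of $\mu_f$. Machado and Ramos [MR] obtained the exponent $1/2$ for a variant on a compact domain, and $W_2$ estimates with smaller exponents on $\mathbb R^n$ under further hypotheses. See [HZ] for related estimates by a Bochner method, and [LM] for optimal transport from a fixed source.
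* **Convex bodies.** Let $d_C(S,S')$ be the supremum of $|\int h_M\,d(S-S')|$ over convex bodies $M$ in the unit ball, where $h_M$ is the support function. Improving on Hug and Schneider [HS], Böröczky, Machado and Ramos [BMR] bounded the Hausdorff distance by $Cd_C^{1/(n-1)}$, which is optimal. They bounded the Fraenkel asymmetry by $Cd_C^{\,n/(2n-2)}$ and showed that this exponent is optimal for $n=2$.

### New results

**Theorem 1.** *Let $f,g\in\mathrm{LC}_n$ and $\delta=d(S_f,S_g)/\min\{V(S_f),\Theta(S_f)\}$. Then*
$$\rho(f,g)\le\big(C_n\,\delta^{2/3}+\delta\big)\int f .$$

**Theorem 2.** *Let $f,g\in\mathrm{LC}_n$ be probability densities with $\nu_f=\nu_g$ (for example, both zero). Let $1\le p<\infty$ and $\delta=W_p(\mu_f,\mu_g)/\Theta(S_f)$. Then*
$$\rho(f,g)\le C_{n,p}\begin{cases}\delta^{2p/(p+2)},&1\le p<2,\\ \delta\log(2+1/\delta),&p=2,\\ \delta,&p>2.\end{cases}$$

**Theorem 3.** *Let $K_0,K_1\subset\mathbb R^n$, $n\ge2$, be convex bodies with classical surface area measures $S_{K_0},S_{K_1}$. If $\delta=d_C(S_{K_0},S_{K_1})/\Theta(S_{K_0})\le\frac12$, then*
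$$\inf_v|K_0\,\triangle\,(K_1+v)|\le C_n\,\delta^{2/3}\,|K_0| .$$

**Theorem 4.** *The exponents in Theorems 1 and 2 cannot be increased for any $n\ge3$. The exponent in Theorem 3 cannot be increased for any $n\ge4$.*

Theorem 1 is an optimal quantitative form of the uniqueness and inverse continuity in Theorem FR. Theorem 2 with $p=1$ replaces the bound of [BR] by $CW_1^{2/3}$ and removes the dependence on the first moment. Theorems 3 and 4 also apply to the Fraenkel asymmetry. They improve the exponent of [BMR] for all $n\ge5$ and show that it is optimal for $n=4$. For $n=2,3$ the exponent of [BMR] is better than ours.

We do not claim optimality in the remaining low dimensions, nor that the logarithm at $p=2$ is necessary. The constants are not explicit, because Lemma 6 uses compactness.

**Method.** We interpolate linearly between two discrete measures and estimate the speed of the solution by duality. The dual problem moves the facets of a polyhedron so that their weighted areas change at bounded relative rates. The key fact is that the facets which disappear by time $s$ have total mass $O(s^2)$. Outside these facets, the velocity is an $O(1/s)$-Lipschitz function of the normal. This gives the bound $\delta/s+s^2$, and hence $\delta^{2/3}$.

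Differentiating facet masses is standard in semi-discrete transport (see [BR]). The use of surviving facets is in the spirit of Alexandrov's contact-set method and of Lipschitz truncation.

Below, $c,C>0$ depend only on $n$, and also on $p$ in the proof of Theorem 2.

## 2. Polyhedral epigraphs

Let $u_1,\dots,u_k$ be the distinct atoms of a finitely supported admissible measure. For $h\in\mathbb R^k$ and $\beta>0$ put
$$E[h]=\{z:\langle z,u_i\rangle\le h_i\ \forall i\},\qquad F_i[h]=E[h]\cap\{\langle z,u_i\rangle=h_i\},$$
$$m_i^\beta(h)=\int_{F_i[h]}e^{-\beta t}\,d\mathcal H^n,\qquad m_i=m_i^1,\qquad V(h)=\int_{E[h]}e^{-t}\,dz .$$
Admissibility implies that $|z|/(1+t_+)$ is bounded on $E[h]$, locally uniformly in $h$. If $E[h]$ has interior points, it equals $E_f$ for some $f\in\mathrm{LC}_n$. In that case $S_f=\sum m_i\delta_{u_i}$ and $V(h)=\sum\tau_im_i$.

Let $U$ be the set of $h$ for which $V(h)$ and all $m_i(h)$ are positive. For $h\in U$, let $z_i$ be a lowest point of $F_i[h]$ and $t_i$ its height. Horizontal translations correspond to the subspace
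$$\mathcal T=\{(\langle a,u_i'\rangle)_i:a\in\mathbb R^n\}\subset\mathbb R^k .$$

**Lemma 5.**

(a) *The functions $m_i^\beta$ are log-concave on $\mathbb R^k$. So is $h\mapsto\int_{E[h]}\omega$ for log-concave $\omega$.*

(b) *On $\{V>0\}$, the function $\int_{E[h]}e^{-\beta t}$ is $C^1$ with partial derivatives $m_i^\beta$, and*
$$\sum h_im_i^\beta(h)=\int_{E[h]}(N-\beta t)e^{-\beta t}.$$

(c) *$U$ is open and $m=(m_i)$ is $C^1$ on $U$. Its derivative $H$ is symmetric, $H_{ij}\ge0$ for $i\ne j$, and $H\mathcal T=0$.*

(d) *On $U$ we have $-t_i\le (Hh)_i/m_i\le n-t_i$.*

*Proof.* Part (a) is Prékopa's theorem on marginals. For $m_i^\beta$, parametrize the hyperplane as $h_iu_i+u_i^\perp$.

For (b) and (c), consider polyhedra $P(b)=\{\xi:\langle\xi,v_j\rangle\le b_j\ \forall j\}$ with $v_j\neq0$, and a continuous weight $\omega$ that decays exponentially on them, locally uniformly in $b$. Suppose that for $b$ in an open set, $P(b)$ has interior points and no facet is cut out by two different constraints. Then almost every point of the $j$th hyperplane either satisfies all other constraints strictly or violates one of them. By dominated convergence, the integral of $\omega$ over the $j$th face is continuous in $b$. By Fubini, $\int_{P(b)}\omega$ is $C^1$, and its $j$th partial derivative is this face integral divided by $|v_j|$.

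Applied to $E[h]$, this gives the first claim of (b) and the openness of $U$. The identity in (b) follows by differentiating under dilations.

For $h\in U$, the same fact applies to
$$F_i[h]-h_iu_i=\{\xi\in u_i^\perp:\langle\xi,u_j\rangle\le h_j-h_i\langle u_i,u_j\rangle,\ j\ne i\}.$$
Indeed, each ridge of $E[h]$ lies in exactly two facets, and a constraint with $u_j=-u_i$ is void. So $m$ is $C^1$, and $H$ is the Hessian of $V$. Also, $m_i$ is nondecreasing in $h_j$ for $j\ne i$ and is invariant under $\mathcal T$. This proves (c).

Finally, $m_i(\beta h)=\beta^nm_i^\beta(h)$. Hence $(Hh)_i/m_i=n-\bar t_i$, where $\bar t_i\ge t_i$ is the mean height of $F_i$ with weight $e^{-t}$. The function
$$\beta^ne^{\beta t_i}m_i^\beta=\int_{\beta(F_i-z_i)}e^{-t}\,d\mathcal H^n$$
is nondecreasing in $\beta$, so $\bar t_i\le t_i+n$. ∎

Call $h\in U$ *normalized* if
$$B^N\subset E[h]\subset\{t\ge-2,\ |z|\le9n\max(1,t)\},\tag{2}$$
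where $B^N$ is the unit ball. With $T_i=\max(1,t_i)$, we then have $1\le h_i\le|z_i|\le9nT_i$.

Fix a normalized $h$. For $w\in\mathbb R^k$ write
$$\|w\|_h=\max_i|w_i|/h_i,\qquad \gamma_i=(Hw)_i/m_i .$$
Let $E_s$, $F_i(s)$ and $m_i^\beta(s)$ denote the objects associated with $h+sw$. The concave function $\log m_i$ lies below its tangent plane at $h$. Evaluating at $h+sw$ and at $(h+sw)/2$, and using Lemma 5(d), we get for all $s\in\mathbb R$
$$m_i(s)\le m_ie^{s\gamma_i},\qquad m_i^{1/2}(s)\le2^nm_ie^{(t_i+s\gamma_i)/2}.\tag{3}$$
Here and below, a superscript on $m_i$ is the parameter $\beta$.

Suppose now that $\|w\|_h\le1$, $|s|\le\frac12$ and $\beta\in[\frac12,1]$. Then $\frac12E_0\subset E_s\subset\frac32E_0$. Put
$$A(s)=\sum h_im_i^\beta(s),\qquad J(s)=\int_{E_s}e^{-\beta t},\qquad I(s)=\int_{E_s}(t+4)e^{-\beta t}.$$
By Lemma 5, $I$ and $J$ are log-concave, $J'(s)=\sum w_im_i^\beta(s)$, and
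$$A(s)+sJ'(s)=(N+4\beta)J(s)-\beta I(s).\tag{4}$$
Together with (2), this gives
$$c\le I,J\le C,\qquad |J'|\le A\le C.\tag{5}$$

## 3. A maximum estimate for the linearized problem

**Lemma 6.** *If $h$ is normalized, then $\min_{a\in\mathcal T}\|w-a\|_h\le C\|\gamma\|_\infty$ for all $w$. The constant does not depend on $k$ or on the $u_i$. In particular, $\ker H=\mathcal T$.*

*Proof.* Otherwise there is a sequence of configurations with
$$\|w\|_h=\min_{a\in\mathcal T}\|w-a\|_h=1,\qquad \varepsilon:=\|\gamma\|_\infty\to0 .$$
We suppress the index of the sequence and take $\beta=1$.

*Step 1: the facet masses barely change.* We have $A'(0)=\sum h_im_i\gamma_i=O(\varepsilon)$. Since $J(s)=\sum\tau_im_i(s)$, also $J'(0)=O(\varepsilon)$. By (4), $I'(0)=O(\varepsilon)$. Log-concavity then gives $I(s)\le I(0)+C\varepsilon$ for $|s|\le\frac12$.

Let $D(s)=\sum h_i|m_i(s)-m_i|$. Then $|J'(s)|\le D(s)+C\varepsilon$. By (3) and (4),
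$$\begin{aligned}D(s)&\le A(0)-A(s)+C\varepsilon\\&=sJ'(s)+(N+4)(J(0)-J(s))+I(s)-I(0)+C\varepsilon\\&\le\tfrac12D(s)+C\Big|\int_0^sD\Big|+C\varepsilon .\end{aligned}$$
Gronwall's inequality yields $D(\pm\frac12)\le C\varepsilon$.

*Step 2: low facets.* Pass to a subsequence along which $E_0\to E$ and $E_{\pm1/2}\to E^\pm$, meaning that the distance functions converge locally uniformly. By (2), all three limits are sets $E_f$ with $f\in\mathrm{LC}_n$.

By Step 1 and Theorem FR(2), the three limits have the same surface area measure. Hence $E^\pm=E+(a_\pm,0)$ by uniqueness. The inclusion $\frac12(E_{1/2}+E_{-1/2})\subset E_0$ passes to the limit, and $E$ has bounded horizontal sections. Therefore $a_-=-a_+$.

If $t_i\le N$, then $|z_i|\le C$. So the distance from $z_i\pm(a_+,0)$ to $E_{\pm1/2}$ is $o(1)$, uniformly in such $i$. Pairing with $u_i$ gives
$$h_i\pm\langle a_+,u_i'\rangle\le h_i\pm w_i/2+o(1).$$
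Thus $\tilde w_i:=w_i-2\langle a_+,u_i'\rangle=o(1)$, uniformly over the $i$ with $t_i\le N$.

*Step 3: high facets.* We have $M:=\|\tilde w\|_h\ge1$. By Step 2, this maximum is eventually attained at an index $i$ with $t_i>N$. Changing the sign of $\tilde w$ if necessary, $\tilde w_i=Mh_i$ and $\tilde w_j\le Mh_j$ for all $j$. By Lemma 5(c) and (d),
$$-\varepsilon m_i\le(H\tilde w)_i\le M(Hh)_i\le-m_i .$$
This contradicts $\varepsilon\to0$. ∎

## 4. Few facets disappear

From now on $\eta=1/(100N)$ and $\beta=1-\eta$. The slightly heavier weight $e^{-\beta t}$ is what avoids logarithmic losses from the tails. For normalized $h$ and given $w$ and $s$, put
$$x_i^\pm=e^{\mp\beta s\gamma_i}\,\frac{m_i^\beta(\pm s)}{m_i^\beta(0)} .$$

**Lemma 7.** *We have $(x_i^+)^2+(x_i^-)^2\le2$.*

*Proof.* For $\sigma\in\{+,0,-\}$ define
$$P_\sigma(r)=m_i^{-1}e^{-t_i}\,\mathcal H^n\big(F_i(\sigma s)\cap\{t\le r+t_i-\sigma s\gamma_i\}\big),$$
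$$\alpha_\sigma=\int_{\mathbb R} P_\sigma e^{-r}dr,\qquad q_\sigma=\int_{\mathbb R} P_\sigma e^{-\beta r}dr .$$
By Fubini, for $b>0$,
$$b\int P_\sigma e^{-br}dr=m_i^{-1}e^{-(1-b)t_i-b\sigma s\gamma_i}\,m_i^b(\sigma s).$$
So $x_i^\pm=q_\pm/q_0$, and we must show that $q_+^2+q_-^2\le2q_0^2$.

By (3), $\alpha_\pm\le\alpha_0=1$ and $\int P_\sigma e^{-r/2}dr\le2^N$. Hölder's inequality gives
$$q_\sigma\le4^{N\eta}\alpha_\sigma^{1-2\eta}\le1.02\,\alpha_\sigma^{1-2\eta}.$$
Also $q_0\ge1$, since $P_0$ vanishes on $(-\infty,0)$.

By symmetry, assume $\alpha_-=1-\varepsilon\le\alpha_+$. If $\varepsilon\ge\frac12$, then $q_+^2+q_-^2\le(1.02)^2\cdot\frac32<2$, and we are done.

Let $\varepsilon<\frac12$. We use the quantile parametrization from the classical proof of the Prékopa–Leindler inequality. Each $P_\pm$ vanishes to the left of some point and is positive and continuous to its right. Define increasing $C^1$ functions $R_\pm$ on $(0,1)$ by
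$$\int_{-\infty}^{R_\pm(v)}P_\pm e^{-r}dr=v\alpha_\pm .$$
Then $P_\pm(R_\pm)R_\pm'=\alpha_\pm e^{R_\pm}$. Write $R_\pm=R\pm\Delta$, and put $X=e^{\eta R}$ and $Y=\cosh(\Delta/N)$.

Since $\frac12(F_i(s)+F_i(-s))\subset F_i(0)$, the Brunn–Minkowski inequality gives
$$P_0(R)^{1/n}\ge\tfrac12\sum_\pm P_\pm(R_\pm)^{1/n}.$$
In particular $R\ge0$. By Hölder's inequality,
$$P_0(R)R'\ge\Big(\tfrac12\sum_\pm\big(P_\pm(R_\pm)R'_\pm\big)^{1/N}\Big)^N\ge(1-\varepsilon)e^RY .$$
Multiply by $e^{-R}X$, or by $e^{-R}(X-1)$, and integrate over $(0,1)$. Using $Y\geq1$ and $(1-\varepsilon)^{-1}\le1+2\varepsilon$, we get
$$\int XY\le(1+2\varepsilon)q_0,\qquad\int X\le1+(1+2\varepsilon)(q_0-1)\le(1+0.04\,\varepsilon)q_0.\tag{6}$$

Let $\kappa=\cosh(2\eta\Delta)-1$. By convexity, $\kappa\le0.02\,(Y-1)$. Also $e^{-2\eta\Delta}\ge\frac1{2(1+\kappa)}\ge\frac{1-\kappa}2$. Therefore
$$Z:=\tfrac12\big(\alpha_+^2e^{2\eta\Delta}+\alpha_-^2e^{-2\eta\Delta}\big)\le1+\kappa-\tfrac\varepsilon2e^{-2\eta\Delta}\le1-\tfrac\varepsilon4+2\kappa ,$$
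and so $\sqrt Z\le\frac{1+Z}2\le0.98-\frac\varepsilon8+0.02\,Y$.

We have $q_\pm=\alpha_\pm\int Xe^{\pm\eta\Delta}$. Minkowski's integral inequality and (6) now give
$$\sqrt{\tfrac12(q_+^2+q_-^2)}\le\int X\sqrt Z\le\Big[(0.98-\tfrac\varepsilon8)(1+0.04\,\varepsilon)+0.02(1+2\varepsilon)\Big]q_0\le q_0 .\qquad∎$$

**Lemma 8.** *Let $h$ be normalized, $\|w\|_h\le1$, $\|\gamma\|_\infty\le1$ and $0<s\le\frac12$. Put $\mathcal B_s=\{i:\min(x_i^+,x_i^-)<\frac12\}$. Then*
$$\sum_im_ie^{\eta T_i}\le C,\qquad\sum_{i\in\mathcal B_s}m_ie^{\eta T_i}\le Cs^2 .$$

*Proof.* Since $t_i\ge T_i-3$ and $h_i\geq1$, we have $m_ie^{\eta T_i}\le Ch_im_i^\beta(0)$. The first bound follows from (5). For the second, define $\xi_i,\Xi\ge0$ by
$$\xi_i^2=(x_i^+-1)^2+(x_i^--1)^2,\qquad \Xi^2=\sum h_im_i^\beta(0)\,\xi_i^2 .$$
It suffices to prove $\Xi\le Cs$.

Write $\square F=F(s)+F(-s)-2F(0)$. Lemma 7 says that $x_i^++x_i^--2\le-\xi_i^2/2$. Expanding $e^{\pm\beta s\gamma_i}$, we obtain
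$$\square m_i^\beta\le m_i^\beta(0)\big(-\tfrac12\xi_i^2+Cs\xi_i+Cs^2\big),\qquad|m_i^\beta(s)-m_i^\beta(-s)|\le Cm_i^\beta(0)(s+\xi_i).$$
Summing with weights $h_i$ and using Cauchy–Schwarz,
$$\square A\le-\tfrac12\Xi^2+Cs(s+\Xi),\qquad|J'(s)-J'(-s)|\le C(s+\Xi).\tag{7}$$

We now bound $\square A$ from below. By (5), the concave function $\log I$ has a bounded supergradient at $0$. Hence $\square I\le Cs^2$. By $e^x\ge1+x$, the concavity of $\log J$, (5) and (7),
$$\square J\ge J(0)\,\square\log J\ge J(0)\,s\Big(\frac{J'(s)}{J(s)}-\frac{J'(-s)}{J(-s)}\Big)\ge-Cs(s+\Xi).$$
So (4) gives
$$\square A=-s\big(J'(s)-J'(-s)\big)+(N+4\beta)\square J-\beta\,\square I\ge-Cs(s+\Xi).$$
With (7), this yields $\Xi^2\le Cs(s+\Xi)$, and thus $\Xi\le Cs$. ∎

## 5. Lipschitz approximation of the dual solution

**Proposition 9.** *Let $h\in U$ be arbitrary. Put $S=\sum m_i\delta_{u_i}$, $V=V(S)$ and $\ell=V/\Theta(S)$. Then $\ker H=\mathcal T$.*

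*Let $\gamma\in[-1,1]^k$ satisfy $(m_i\gamma_i)_i\perp\mathcal T$. Then there is $w$ with $(Hw)_i=m_i\gamma_i$, and for each $L>0$ there is a $1$-homogeneous function $\zeta_L$ on $\{\tau\ge0\}$, such that*
$$|\zeta_L(u)-\zeta_L(v)|\le CL\big(\ell\,|u'-v'|+|\tau(u)-\tau(v)|\big),\tag{8}$$
$$\sum_im_i|w_i-\zeta_L(u_i)|+\sum_{i:\,\zeta_L(u_i)\ne w_i}\tau_im_i\le\frac{CV}{L^2}.\tag{9}$$
*If every $\tau_i$ is $0$ or $1$, one can take*
$$\zeta_L(u)=L\big(h_K(u')-h_{K'}(u')+b\tau\big)\tag{10}$$
*with convex bodies $K,K'\subset C\ell B^n$ and $|b|\le C$.*

*Proof.* In Steps 1–3, $h$ is normalized, and we prove the statements with $\ell$ and $V$ replaced by $1$. By Lemma 6 and the symmetry of $H$, there is a solution $w$ with $\|w\|_h\le C$. Dividing $w$ and $\gamma$ by a constant, we may assume $\|w\|_h\le1$. In particular $|w_i|\le9nT_i$.

*Step 1: difference quotients.* With the convention $\max\emptyset=0$, put
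$$G_i=\max\Big\{\frac{|w_i-w_j|}{|u_i-u_j|}:j\ne i,\ T_j\le T_i\Big\}.$$
Let $0<s\le\frac12$ and $i\notin\mathcal B_s$. Then $F_i(\pm s)$ is nonempty. Let $z^\pm$ be a lowest point of it, at height $t^\pm$. By (3),
$$c\,m_ie^{\eta t_i}\le m_i^\beta(\pm s)\le e^{-(1/2-\eta)t^\pm}m_i^{1/2}(\pm s)\le Cm_ie^{t_i/2-(1/2-\eta)t^\pm}.$$
So $t^\pm\le t_i+C$, and $|z^\pm|\le CT_i$.

For every $j$ we have
$$\langle z^\pm,u_j-u_i\rangle\le h_j-h_i\pm s(w_j-w_i),\qquad h_j-h_i\le\langle z_j,u_j-u_i\rangle .$$
Thus $\pm s(w_j-w_i)\ge\langle z^\pm-z_j,u_j-u_i\rangle$. Since $|z_j|\le9nT_j$, it follows that $G_i\le C_0T_i/s$ for some $C_0=C_0(n)$.

Lemma 8 now gives
$$\sum_{i:\,G_i>C_0T_i/s}m_ie^{\eta T_i}\le Cs^2 .$$
This holds for all $s>0$: for $s>\frac12$, use the first bound of that lemma. For each integer $l\geq1$, apply it with $s=C_0(l+1)/L$ to the indices with $l\le T_i<l+1$. We get
$$\sum_{G_i>L}m_iT_i\le\frac C{L^2}\sum_{l\ge1}(l+1)^3e^{-\eta l}\le\frac C{L^2}.$$
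Also $\sum_{T_i>L}m_iT_i\le L^{-2}\sum m_iT_i^3\le C/L^2$. Hence the set $\mathcal G=\{i:G_i\le L,\ T_i\le L\}$ satisfies
$$\sum_{i\notin\mathcal G}m_iT_i\le C/L^2.\tag{11}$$

*Step 2: extension.* On $\mathbb S_-$ define
$$\zeta_L(u)=\max_{i\in\mathcal G}\big(w_i-L|u-u_i|\big)_+-\max_{i\in\mathcal G}\big(-w_i-L|u-u_i|\big)_+ .$$
This function is $2L$-Lipschitz and bounded by $9nL$, which gives (8). The map $u_i\mapsto w_i$ is $L$-Lipschitz on $\mathcal G$, so $\zeta_L(u_i)=w_i$ for $i\in\mathcal G$.

Moreover, $|\zeta_L(u_j)|\le9nT_j$ for every $j$. Indeed, let $i\in\mathcal G$. If $T_i\le T_j$, then $|w_i|\le9nT_j$. If $T_i>T_j$, then $|w_i|-L|u_j-u_i|\le|w_j|\le9nT_j$. So (11) implies (9).

*Step 3: cylinders.* If all $\tau_i\in\{0,1\}$, then $E_s=K_s\times[b_s,\infty)$ for $|s|\le\frac12$, with $K_s\subset CB^n$ and $|b_s|\le3$. All $T_i$ equal $1$.

For $L<2$ take $\zeta_L=0$. For $L\ge2$ take $s=1/L$ and $\zeta_L=L(h_{E_s}-h_{E_0})$, which has the form (10). Since $(1-s)E_0\subset E_s\subset(1+s)E_0$, we have $|\zeta_L(u_i)|\le h_i\le C$. If $i\notin\mathcal B_s$, then $F_i(s)\ne\emptyset$, so $\zeta_L(u_i)=w_i$. Lemma 8 gives (9).

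*Step 4: normalization.* Let $h\in U$, and let $E[h]$ be the epigraph of $\phi$. By John's theorem there are $x_0$ and an invertible matrix $M$ with
$$MB^n\subset\{\phi\le\min\phi+1\}-x_0\subset nMB^n .$$
Put $t_0=\min\phi+2$ and $\tilde\phi(x)=\phi(x_0+Mx)-t_0$. Then $\min\tilde\phi=-2$ and $B^n\subset\{\tilde\phi\le-1\}\subset nB^n$.

Let $x^*$ minimize $\tilde\phi$. If $\tilde\phi(x)\le T$ with $T\ge1$, convexity gives $x^*+(x-x^*)/(T+2)\in nB^n$, so $|x|\le7nT$. Thus the epigraph of $\tilde\phi$ satisfies (2).

Its unit normals $\tilde u_i$ and support numbers $\tilde h_i$ are given by
$$r_i\tilde u_i=(M^{\mathsf T}u_i',-\tau_i),\qquad r_i\tilde h_i=h_i-\langle(x_0,t_0),u_i\rangle,\qquad r_i>0 .$$
Keeping this affine map fixed, we have $V(h)=\omega\tilde V(\tilde h)$ identically in $h$, where $\omega=e^{-t_0}|\det M|$. By (2), $\omega\le CV$. Differentiating gives $r_im_i=\omega\tilde m_i$. Differentiating again shows that $w_i=r_i\tilde w_i$ has the same $\gamma$ as $\tilde w$. This correspondence maps $\tilde{\mathcal T}$ onto $\mathcal T$.

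Put $\zeta_L(u)=\tilde\zeta_L(M^{\mathsf T}u',-\tau)$. The left side of (9) is then $\omega$ times its normalized counterpart, which proves (9). Finally, choose a unit vector $\theta$ with $|M\theta|=\|M\|$. Then
$$\|M\|\,\Theta(S)\le\sum m_i|\langle u_i',M\theta\rangle|=\omega\sum\tilde m_i|\langle\tilde u_i',\theta\rangle|\le CV .$$
So $\|M\|\le C\ell$, which gives (8) and (10). ∎

## 6. Proofs of Theorems 1–3

Let $S_0,S_1$ be finitely supported admissible measures, and let $\{u_1,\dots,u_k\}$ be the union of their supports. The measure $S_\lambda=(1-\lambda)S_0+\lambda S_1$ is admissible, so it equals $S_{f_\lambda}$ for some $f_\lambda\in \mathrm{LC}_n$.

For $0<\lambda<1$, let $h_i$ be the support function of $E_{f_\lambda}$ at $u_i$. Almost every boundary point of $E_{f_\lambda}$ has its normal among the $u_i$. By density, $\partial E_{f_\lambda}\subset\partial E[h]$. Hence $E_{f_\lambda}=E[h]$ and $h\in U$. We regard vectors $w\in\mathbb R^k$ as functions on $\{u_i\}$.

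**Lemma 10.** *Let $\Phi\in L^1(0,1)$. Suppose that $\int w\,d(S_1-S_0)\le\Phi(\lambda)$ for each $\lambda\in(0,1)$ and each $w$ supplied by Proposition 9 for $S_\lambda$. Then $\rho(f_0,f_1)\le\int_0^1\Phi$.*

*Proof.* The $C^1$ map $m:U\cap\mathcal T^\perp\to\mathcal T^\perp$ is injective by Theorem FR(1). Its derivative is invertible because $\ker H=\mathcal T$. So after translations, $E_{f_\lambda}=E[h(\lambda)]$ for a $C^1$ path $h$ on $(0,1)$, and $(H\dot h)_i=(S_1-S_0)(\{u_i\})$.

We have $\|f-g\|_1=\int_{E_f\triangle E_g}e^{-t}$, and
$$\int_{E[h]\triangle E[h+v]}e^{-t}\le V(h+v_+)-V(h-v_-)=\sum m_i|v_i|+o(|v|).$$
Hence $\lambda\mapsto\rho(f_0,f_\lambda)$ is locally Lipschitz on $(0,1)$, with derivative at most $\min_{a\in\mathcal T}\sum m_i|\dot h_i-a_i|$.

By $\ell^1$–$\ell^\infty$ duality, this minimum equals $\sum m_i\gamma_i\dot h_i$ for some $\gamma$ as in Proposition 9. For the corresponding $w$,
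$$\sum m_i\gamma_i\dot h_i=\langle Hw,\dot h\rangle=\langle w,H\dot h\rangle=\int w\,d(S_1-S_0)\le\Phi(\lambda).$$
By Theorem FR(3), $\rho(f_0,f_\lambda)$ is continuous on $[0,1]$. Integrating completes the proof. ∎

Put
$$V=\max_{j=0,1}V(S_j),\qquad\Theta=\min_{j=0,1}\Theta(S_j),\qquad\lambda_*=\min(\lambda,1-\lambda).$$
Then $V(S_\lambda)\le V$, $\Theta(S_\lambda)\ge\Theta$ and $S_0+S_1\le S_\lambda/\lambda_*$. By (9),
$$\int w\,d(S_1-S_0)\le\int\zeta_L\,d(S_1-S_0)+\frac{CV}{\lambda_*L^2}.\tag{12}$$

**Proof of Theorem 1.** Let $\varepsilon=(1/V+1/\Theta)\,d(S_0,S_1)$. By (8), the first term on the right of (12) is at most $CVL\varepsilon$. Choose $L=(\lambda_*\varepsilon)^{-1/3}$. Lemma 10, with $\Phi=CV\varepsilon^{2/3}\lambda_*^{-1/3}$, gives
$$\rho(f_0,f_1)\le CV\varepsilon^{2/3}.\tag{13}$$

Now let $S$ be any admissible measure. Partition $\mathbb S_-$ into finitely many Borel sets $D$ of small diameter. Replace each nonzero $S|_D$ by $|v_D|\delta_{v_D/|v_D|}$, where $v_D=\int_Du\,dS$. This preserves $\int u\,dS$, and the resulting measures converge weakly to $S$ as the mesh tends to $0$. They are therefore eventually admissible. By Theorem FR(3), (13) extends to all admissible $S_0,S_1$.

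Take $S_0=S_f$ and $S_1=S_g$. If $\delta\le\frac12$, then $V\le\frac32\int f$ and $\varepsilon\le3\delta$, so (13) proves the theorem. If $\delta>\frac12$, use $\rho(f,g)\le\int f+\int g\le(2+\delta)\int f$. ∎

**Proof of Theorem 3.** For $f=\mathbf 1_K$, the measure $S_f$ consists of $S_K$ on the equator and the mass $|K|$ at the south pole. Discretization and interpolation preserve the property of being supported on the equator and the pole. So we may use (10) in (12). Since $d_C\le d$, the argument above then gives (13) for $f_j=\mathbf 1_{K_j}$, with
$$\varepsilon=\frac{d_C}\Theta+\frac{\big||K_0|-|K_1|\big|}V,\qquad d_C=d_C(S_{K_0},S_{K_1}).$$
Here $\Theta\ge\Theta(S_{K_0})-d_C\ge\Theta(S_{K_0})/2$.

It remains to compare the volumes. If $\theta$ is the direction of a diameter of $K_1$, then
$$|K_1|\ge\tfrac1n\operatorname{diam}(K_1)\,\mathcal H^{n-1}(\operatorname{Proj}_{\theta^\perp}K_1)\ge\tfrac1{2n}\operatorname{diam}(K_1)\,\Theta .$$
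Translate so that $0\in K_1$. Minkowski's first inequality gives
$$|K_0|^{1-1/n}|K_1|^{1/n}\le\tfrac1n\int h_{K_1}dS_{K_0}\le|K_1|\,(1+2d_C/\Theta).$$
The same holds with the indices exchanged. Hence $V\le C|K_0|$ and $\varepsilon\le C\delta$. ∎

**Proof of Theorem 2.** First let $S_0,S_1$ be finitely supported, with $V(S_j)=1$ and $\nu_{f_0}=\nu_{f_1}$. Put $\varepsilon=W_p(\mu_{f_0},\mu_{f_1})/\Theta$. We prove the stated bound with $\varepsilon$ in place of $\delta$. Since $\rho\le2$, we may assume $0<\varepsilon\le1$.

Let $(Y_0,Y_1)$ be an optimal coupling, and put $\psi_L(y)=\zeta_L(y,-1)$. By (1),
$$\int\zeta_L\,d(S_1-S_0)=\mathbb E[\psi_L(Y_1)-\psi_L(Y_0)].$$
By (8), $\psi_L$ is $(CL/\Theta)$-Lipschitz. For $L=1$ this expectation is therefore at most $C\varepsilon$.

The measure $\mu_{f_\lambda}$ has mass $\tau_im_i$ at $u_i'/\tau_i$ whenever $\tau_i>0$. So by (9), the function $\psi_{2L}-\psi_L$ vanishes at both $Y_0$ and $Y_1$ outside an event of probability at most $C/(\lambda_*L^2)$. Hölder's inequality gives
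$$\int(\zeta_{2L}-\zeta_L)\,d(S_1-S_0)\le CL\varepsilon\,(\lambda_*L^2)^{-1+1/p}.$$
Summing over dyadic $L$ and using (12), we get for every integer $l\ge0$
$$\int w\,d(S_1-S_0)\le C\varepsilon\lambda_*^{-1+1/p}\sum_{j=0}^l2^{j(2/p-1)}+C\lambda_*^{-1}4^{-l}.$$
For $p>2$, let $l\to\infty$. For $p\le2$, choose $2^l$ within a factor $2$ of $(\varepsilon\lambda_*^{1/p})^{-p/(p+2)}$. The resulting bounds are
$$\Phi(\lambda)=C\begin{cases}\varepsilon^{2p/(p+2)}\lambda_*^{-p/(p+2)},&p<2,\\ \varepsilon\lambda_*^{-1/2}\log\big(2/(\varepsilon\lambda_*)\big),&p=2,\\ \varepsilon\lambda_*^{-1+1/p},&p>2.\end{cases}$$
Each is integrable in $\lambda$, so Lemma 10 proves the discrete estimate.

For general $f,g$ we may assume $\delta\le\frac12$. Then $\Theta(S_g)\ge\Theta(S_f)-W_1(\mu_f,\mu_g)\ge\Theta(S_f)/2$. Discretize the common measure $\nu_f=\nu_g$ as above. Replace an optimal coupling $(Y_0,Y_1)$ by its conditional expectations along increasing finite $\sigma$-fields generating $\sigma(Y_0,Y_1)$. This preserves the means, does not increase $\|Y_0-Y_1\|_p$, and converges in $L^1$. By (1), the associated measures converge to $S_f$ and $S_g$ in $d$, so they are eventually admissible. Theorem FR(3) completes the proof. ∎

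## 7. Optimality: proof of Theorem 4

We first note that for even $f,g\in\mathrm{LC}_n$,
$$\|f-g\|_1\le3\rho(f,g).\tag{14}$$
Indeed, let $g_v=g(\cdot+v)$. Evenness gives $\|f-g_v\|_1=\|f-g_{-v}\|_1$, so $\|g-g_{2v}\|_1\le2\|f-g_v\|_1$. The function $v\mapsto\int\min(g,g_v)$ is even and log-concave, so $\|g-g_v\|_1\le\|g-g_{2v}\|_1$. The triangle inequality gives (14).

Both examples use the convex function
$$\Psi(x)=\max\{|x_1|+\kappa,\ |x_2|-\kappa,\ q\},\qquad q=a+b|x_3|,\qquad0<\kappa<a,\quad b\ge0 .$$
For fixed $x_3$ and $r\ge q$, the set $\{\Psi\le r\}$ is a rectangle with half-sides $r-\kappa$ and $r+\kappa$. All parameters will be $O(\varepsilon)$, with $\varepsilon\to0$. The third term is then active only on a thin needle along the $x_3$-axis.

**Functions.** On $\mathbb R^3$, let $f$ be the probability density proportional to $e^{-\Psi-|x_3|}$. Then $\nu_f=0$. On the three regions where the respective terms of $\Psi$ are largest, the gradient of $\Psi+|x_3|$ takes the values
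$$(\pm1,0,\pm1),\qquad(0,\pm1,\pm1),\qquad(0,0,\pm(1+b)).$$
Within each region, all sign choices have equal mass.

For fixed $x_3$, the integrals of $e^{-\Psi}$ over the three regions are
$$4(1+q+\kappa)e^{-q},\qquad4(1+q-\kappa)e^{-q},\qquad4(q^2-\kappa^2)e^{-q}.$$
Put $\sigma=b/(1+b)$. Under the density proportional to $e^{-(1+b)|x_3|}$, the variable $q$ has mean $\bar q=a+\sigma$ and variance $\sigma^2$. So the three regions have masses in the proportion
$$(1+\bar q+\kappa):(1+\bar q-\kappa):(\bar q^2+\sigma^2-\kappa^2).$$

Define two densities $f_0,f_1$ by
$$\bar q_0=13\varepsilon,\qquad\bar q_1=12\varepsilon,\qquad\kappa_j=\varepsilon(1+\bar q_j),\qquad\sigma_0=0,$$
with $\sigma_1>0$ chosen so that $(\bar q_j^2+\sigma_j^2-\kappa_j^2)/(1+\bar q_j)$ is the same for $j=0,1$. Then $\sigma_1=5\varepsilon+O(\varepsilon^2)$, so $a_j>\kappa_j$ for small $\varepsilon$.

The three masses agree for $f_0$ and $f_1$. Thus $\mu_{f_1}$ arises from $\mu_{f_0}$ by moving mass $O(\varepsilon^2)$ through a distance $O(\varepsilon)$. Consequently
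$$W_p(\mu_{f_0},\mu_{f_1})\le C\varepsilon^{1+2/p},\qquad d(S_{f_0},S_{f_1})\le3W_1\le C\varepsilon^3,\qquad\Theta(S_{f_j})\ge c .$$

On the other hand, $\kappa_0-\kappa_1=\varepsilon^2$. On fixed small balls around $(1,0,0)$ and $(0,1,0)$, the ratio $f_0/f_1$ equals $Ze^{-\varepsilon^2}$ and $Ze^{\varepsilon^2}$ respectively, with the same constant $Z$. Hence $\|f_0-f_1\|_1\ge c\varepsilon^2$, and $\rho(f_0,f_1)\ge c\varepsilon^2$ by (14).

This rules out exponents above $2/3$ in Theorem 1, and above $2p/(p+2)$ in Theorem 2. For $n>3$, multiply both densities by $\prod_{j>3}\frac12e^{-|x_j|}$.

For $p>2$, the exponent cannot exceed $1$. Indeed, for centered Gaussians with covariances $\mathrm{Id}$ and $(1+\varepsilon)\mathrm{Id}$, we have $W_p(\mu_f,\mu_g)=O(\varepsilon)$, while $\rho\ge c\varepsilon$ by (14).

**Convex bodies.** In $\mathbb R^4$ let
$$K=\{x:\ |x_3|\le1,\ \Psi(x_1,x_2,x_3)+|x_4|\le1\}.$$
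Write $\langle\cdot\rangle$ for the average over $|x_3|\le1$. Integrating over the rectangular sections gives the following facet areas. When $b=0$, the facets in the third row merge in pairs.

| Normal direction | Area of each facet |
|---|---|
| $(\pm1,0,0,\pm1)$ | $2\sqrt2\,\big(1-\langle q^2\rangle+2\kappa(1-\langle q\rangle)\big)$ |
| $(0,\pm1,0,\pm1)$ | $2\sqrt2\,\big(1-\langle q^2\rangle-2\kappa(1-\langle q\rangle)\big)$ |
| $(0,0,\pm b,\pm1)$ | $4\sqrt{1+b^2}\,\big(\langle q^2\rangle-\kappa^2\big)$ |
| $(0,0,\pm1,0)$ | $\frac83-8\kappa^2+O(\varepsilon^3)$ |

Also $|K|=\frac{16}3-16\kappa^2+O(\varepsilon^3)$. Define $K_0,K_1$ by
$$q_0=\sqrt{19/3}\;\varepsilon,\qquad q_1=(2+|x_3|)\varepsilon,\qquad\kappa_j=\frac{\varepsilon}{1-\langle q_j\rangle}.$$
Then $\langle q_0^2\rangle=\langle q_1^2\rangle$, and
$$\kappa_0-\kappa_1=\big(\sqrt{19/3}-\tfrac52\big)\varepsilon^2+O(\varepsilon^3),$$
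where the coefficient of $\varepsilon^2$ is nonzero.

The areas in the first two rows agree exactly for $K_0$ and $K_1$. The other areas and the volumes agree up to $O(\varepsilon^3)$. The facets in the third row have area $O(\varepsilon^2)$, and their normals move by $O(\varepsilon)$. Therefore $d_C(S_{K_0},S_{K_1})\le C\varepsilon^3$, while $|K_0|$ and $\Theta(S_{K_0})$ stay between positive constants.

The large facets in the first two rows are displaced by a distance of order $\varepsilon^2$, so $|K_0\triangle K_1|\ge c\varepsilon^2$. By (14), this bound persists under translations, up to a factor $3$. So the exponent in Theorem 3 cannot exceed $2/3$. For $n>4$, use $K_j\times[-1,1]^{n-4}$. ∎

The Fraenkel asymmetry is the normalized symmetric difference, minimized over translations, after $K_1$ is dilated to have the volume of $K_0$. It differs from $\inf_v|K_0\triangle(K_1+v)|/|K_0|$ by at most $\big||K_0|-|K_1|\big|/|K_0|$, which is $O(\delta)$ by the proof of Theorem 3. So $2/3$ is also its optimal exponent for all $n\ge4$.

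## References

[BMR] K. J. Böröczky, J. M. Machado, J. P. G. Ramos, *Quantitative stability for Minkowski's problem*, arXiv:2603.17726.

[BR] G. Bonnet, Y. A. Rubinstein, *Quantitative stability and numerical resolution of the moment measure problem*, arXiv:2604.09914.

[CK] D. Cordero-Erausquin, B. Klartag, *Moment measures*, J. Funct. Anal. 268 (2015).

[CLM] A. Colesanti, M. Ludwig, F. Mussnig, *Valuations on convex functions*, Int. Math. Res. Not. (2019).

[FR] T. Falah, L. Rotem, *On the functional Minkowski problem*, arXiv, February 2025.

[HS] D. Hug, R. Schneider, *Stability results involving surface area measures of convex bodies*, Rend. Circ. Mat. Palermo (2) Suppl. 70 (2002).

[HZ] B.-X. Han, Z.-N. Zhu, *The coupled Bochner method in optimal transport*, arXiv:2611.40681.

[LM] C. Letrouit, T. Manole, *Sharp stability of Brenier potentials and its link to Poincaré inequalities*, arXiv:2610.37659.

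[MR] J. M. Machado, J. P. G. Ramos, *Quantitative stability for the Brascamp–Lieb inequality and moment measures*, arXiv:2511.22636.

[R] L. Rotem, *The anisotropic total variation and surface area measures*, in Geometric Aspects of Functional Analysis, Springer, 2023.
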